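\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{A Greedy Strategy for Cops and Robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  Frieze, Krivelevich and Loh proved that
  $n/\alpha^{(1-o(1))\sqrt{\log_\alpha n}}$ cops can catch a robber of
  speed $R$ in any connected $n$-vertex graph, where
  $\alpha = 1+\frac{1}{R}$.  We give a short, self-contained proof of
  this theorem, in which a greedy marking procedure replaces Hall's
  theorem and all probabilistic estimates.  The same procedure also
  gives their bound for strongly connected digraphs.
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robbers}, due to Nowakowski and Winkler
\cite{NW} and Quilliot \cite{Qu}, a team of cops pursues a robber on a
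graph $G$, with everyone in full view.  The cops choose their starting
vertices, which need not be distinct, and then the robber chooses his.
In each round, every cop first moves along at most one edge.  The
robber then walks along at most $R$ edges, avoiding the vertices
occupied by cops.  The positive integer $R$ is his \emph{speed}.  The
cops win if one of them reaches the robber's vertex, and we write
$c_R(G)$ for the least number of cops who can force a win.  Thus
$c(G) = c_1(G)$ is the \emph{cop number}\/ of Aigner and Fromme
\cite{AF}.  Higher speeds were studied in \cite{FGKNS}.

Meyniel conjectured (see \cite{Frankl}) that $c(G) = O(\sqrt{n})$ for
connected graphs on $n$ vertices.  For many years the best upper bound
was $n/2^{(1-o(1))\sqrt{\log_2 n}}$, proved by Lu and Peng \cite{LP}
and by Scott and Sudakov \cite{SS}.  Very recently Erde \cite{Erde}
obtained $O(n^{3/4}\log n)$ by an information-theoretic argument, and
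he reports that Geneson found essentially the same bound
independently.  The results of \cite{Erde, LP, SS} are for $R=1$.
They use the fact that one cop can guard a shortest path, which is
false when the robber is faster.

Frieze, Krivelevich and Loh \cite{FKL} extended the Lu--Peng bound to
all finite speeds.  Our purpose is to give a simpler proof of their
theorem, which we obtain with an explicit error term.

\begin{theorem}
  \label{thm:fast}
  Fix $R \geq 1$, and let $\alpha = 1 + \frac{1}{R}$.  Every connected
  graph $G$ on $n$ vertices satisfies
  \begin{displaymath}
    c_R(G) = O\left( \frac{n \log n}{\alpha^{\sqrt{\log_\alpha n}}} \right).
  \end{displaymath}
  In particular, $c_R(G) \leq n/\alpha^{(1-o(1))\sqrt{\log_\alpha n}}$.
\end{theorem}

From \cite{FKL, LP, SS} we keep the plan of confining the robber to
small sets at a geometric sequence of times.  In those papers, teams
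of cops are placed at random, and a Chernoff estimate with a union
bound over all vertex subsets shows that they are well spread.  At
each of the chosen times, the robber's possible positions are split
into a part which expands poorly and a part which Hall's theorem
matches to cops.  The recent extension in \cite{BEHJMR} proceeds in
the same way.  For a fast robber, \cite{FKL} also needs a separate
argument to control his first move.

We instead construct the confining sets \emph{before}\/ placing any
cops.  Each possible position of the robber tries to reserve $k$
nearby vertices for its own use.  If it succeeds, a single cop in its
reserve is enough to guard it.  If it fails, then every nearby vertex
has already been taken, so the robber cannot use this position to
escape from the taken vertices.  There are at most $n^2$ reserves, and
the cops need only occupy one vertex of each.  No matching theorem or
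probability is involved, and the first move is treated like any other.

The proof of Theorem \ref{thm:fast} occupies Sections \ref{sec:prelim}
and \ref{sec:fast}.  In Section \ref{sec:digraph} we apply the same
idea to recover the other upper bound of \cite{FKL}.  Here $R=1$, and
all players must follow the directions of the edges.

\begin{theorem}
  \label{thm:digraph}
  If $D$ is a strongly connected digraph with $n$ vertices, then
  $c(D) = O\big( n (\log\log n)^2 / \log n \big)$.
\end{theorem}

We write $B_r(x)$ for the set of vertices at distance at most $r$ from
$x$.  Logarithms without a subscript are natural.  In the proofs of
the two theorems we take $n$ to be large, and implied constants may
depend on $R$.

\section{Preliminaries}
\label{sec:prelim}

We use two standard devices.  The first is ball growing, which goes
back to Awerbuch \cite{Aw}.  Combined with the idea from \cite{FKL} of
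filling a small boundary with cops, it reduces the game to graphs of
small diameter.

\begin{lemma}
  \label{lem:diameter}
  Let $G$ be a connected graph on $n$ vertices, and let $k$ be a
  positive integer.  Then $c_R(G) \leq \frac{n}{k}\log n + c_R(H)$ for
  some connected subgraph $H$ of diameter at most $2k$.
\end{lemma}

\noindent \textbf{Proof.}\, Pick a vertex $v$.  Since
$|B_k(v)| \leq n$, some $0 \leq j < k$ satisfies
$|B_{j+1}(v)| \leq n^{1/k} |B_j(v)|$.  The layer
$B_{j+1}(v) \setminus B_j(v)$ then makes up at most a fraction
$1 - n^{-1/k} \leq \frac{1}{k}\log n$ of $B_{j+1}(v)$.  Put a
stationary cop on each vertex of this layer, delete $B_{j+1}(v)$, and
repeat in the remaining graph until nothing is left.

This takes at most $\frac{n}{k}\log n$ cops.  The unoccupied vertices
induce a graph whose components are the inner balls $B_j(v)$, each of
diameter at most $2k$, and the robber can never leave the component in
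which he starts.  Let $H$ be a component with the largest $c_R(H)$.
Then $c_R(H)$ further cops can walk to winning initial positions in
the robber's component, and catch him there.  \hfill $\Box$

\vspace{3mm}

The second device is the greedy covering bound (see, e.g.,
\cite{Lov}).

\begin{lemma}
  \label{lem:hit}
  Let $V$ be a set of size $m \geq 2$.  Given at most $m^2$ subsets of
  $V$, each of size $k \geq 1$, there is a set of at most
  $\lceil \frac{2m}{k}\log m \rceil$ elements which meets them all.
\end{lemma}

\noindent \textbf{Proof.}\, By averaging, we can always choose an
element lying in at least a $\frac{k}{m}$-fraction of the subsets not
yet met.  After $s = \lceil \frac{2m}{k}\log m \rceil$ such choices, at
most $m^2 (1-\frac{k}{m})^s < m^2 e^{-ks/m} \leq 1$ subsets remain.
\hfill $\Box$

\section{Fast robber}
\label{sec:fast}

It remains to catch the robber in a graph of small diameter.

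\begin{lemma}
  \label{lem:main}
  Let $k$ and $l$ be positive integers, and let $H$ be a connected
  graph with $m > (k+1)^l$ vertices and diameter at most
  $\alpha^{l-1}/R$.  Then
  $c_R(H) \leq \lceil \frac{2m}{k}\log m \rceil$.
\end{lemma}

\noindent \textbf{Proof.}\, Define
\begin{displaymath}
  d_0 = 0, \qquad
  r_i = \lfloor d_i/R \rfloor + 1, \qquad
  d_{i+1} = d_i + r_i.
\end{displaymath}
Since $r_i \geq (d_i+1)/R$, we have $d_{i+1} + 1 \geq \alpha(d_i+1)$,
and hence $r_i \geq \alpha^i/R$.  In particular, $r_{l-1}$ is at least
the diameter of $H$.

For each vertex $v$ separately, run the following procedure.  Begin
with only $v$ marked.  In stage $i = 0, \ldots, l-1$, let $N_i$ be the
set of vertices marked before this stage, and go through the vertices
$x \in N_i$ one at a time.
\begin{quote}
  If $B_{r_i}(x)$ has at least $k$ unmarked vertices, mark $k$ of
  them, and call this $k$-set a \emph{reserve}\/ for $x$.  Otherwise,
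  mark all of $B_{r_i}(x)$.
\end{quote}
Let $N_l$ be the final set of marked vertices.  Each $x \in N_i$ marks
at most $k$ new vertices in stage $i$, so $|N_l| \leq (k+1)^l < m$.

The reserves from a single run are pairwise disjoint, so the $m$ runs
produce at most $m^2$ reserves.  By Lemma \ref{lem:hit}, we can place
$\lceil \frac{2m}{k}\log m \rceil$ cops so that every reserve contains
a cop.  Once the robber has chosen his starting vertex $v$, the cops
consult only the run for $v$.  A cop who starts in a reserve for $x$
takes a shortest path to $x$ and stays there.  By disjointness, no cop
receives two orders.

Suppose that the robber is never caught.  Regard each of his moves as
exactly $R$ steps, some possibly stationary, and let $x_i$ be his
position after $d_i$ steps.  Then $x_0 = v \in N_0$ and
$x_{i+1} \in B_{r_i}(x_i)$.  Since $(r_i - 1)R \leq d_i < r_i R$, his
walk in round $r_i$ starts at or passes through $x_i$.  Therefore no
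cop is on $x_i$ after the cops' move in that round.

Now suppose that $x_i \in N_i$, where $i < l$.  Had $x_i$ received a
reserve in stage $i$, a cop from that reserve would have reached $x_i$
within $r_i$ moves.  So it received none, and the marking rule gives
\begin{displaymath}
  x_{i+1} \in B_{r_i}(x_i) \subseteq N_{i+1}.
\end{displaymath}
By induction this holds for every $i < l$.  But for $i = l-1$ the ball
is all of $V(H)$, contradicting $|N_l| < m$.  \hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:fast}.}\, Let
$l = \lfloor \sqrt{\log_\alpha n} \rfloor$ and
$k = \lfloor \alpha^{l-1}/(2R) \rfloor$.  Then
$(k+1)^{l+1} \leq \alpha^{(l-1)(l+1)} \leq n$, so $(k+1)^l \leq n/k$.
Let $H$ be given by Lemma \ref{lem:diameter}; its diameter is at most
$2k \leq \alpha^{l-1}/R$.  If $H$ has at most $n/k$ vertices, then
$c_R(H) \leq n/k$, as the cops can occupy them all.  Otherwise Lemma
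\ref{lem:main} applies.  In both cases
\begin{displaymath}
  c_R(G)
  \leq \frac{n}{k}\log n + \left\lceil \frac{2n}{k}\log n \right\rceil
  = O\left( \frac{n \log n}{\alpha^{\sqrt{\log_\alpha n}}} \right).
\end{displaymath}
The last assertion follows because
$\log\log n = o(\sqrt{\log n})$.  \hfill $\Box$

\section{Directed graphs}
\label{sec:digraph}

In a digraph, let $B^+_r(v)$ be the set of vertices which can be
reached from $v$ in at most $r$ steps, and let $B^-_r(S)$ be the set
of vertices from which $S$ can be reached in at most $r$ steps.  We
use an observation from \cite{FKL}.  If $D$ is strongly connected, and
$s$ cops can keep the robber out of a set $Z$, then
\begin{equation}
  \label{eq:strong}
  c(D) \leq s + \max c(D'),
\end{equation}
where $D'$ ranges over the strong components of $D - Z$, and an empty
maximum is zero.  Indeed, the other cops travel to the robber's
component and play a winning strategy there, starting again whenever
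he changes component.  He cannot return to a component which he has
left, so he is eventually caught.

The first two cases below are essentially the reductions of
\cite{FKL}, and the third uses reserves.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:digraph}.}\, Let
\begin{displaymath}
  k = \lceil \log^3 n \rceil, \qquad
  r = \left\lfloor \frac{\log n}{2\log\log n} \right\rfloor, \qquad
  p = \frac{\log (2k)}{r} = (6+o(1)) \frac{(\log\log n)^2}{\log n}.
\end{displaymath}
We show by induction on $m \leq n$ that every strongly connected
digraph $D$ with $m$ vertices has $c(D) \leq pm + pn$.  This is
trivial for $m \leq pn$, so assume that $m > pn$.

\emph{Case 1: some $v$ has $|B^+_1(v)| > \log n$.}\, One cop at $v$
keeps the robber out of $B^+_1(v)$.  By \eqref{eq:strong} and
induction, $c(D) \leq 1 + p(m - \log n) + pn \leq pm + pn$.

\emph{Case 2: some $S$ with $1 \leq |S| \leq \sqrt{n}$ has
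$|B^-_r(S)| \leq 2k|S|$.}\, Choose $0 \leq j < r$ such that
$b = |B^-_{j+1}(S)|$ is at most $(2k)^{1/r} |B^-_j(S)|$.  Occupy
$Z = B^-_{j+1}(S) \setminus B^-_j(S)$, using at most
$(1 - (2k)^{-1/r})b \leq pb$ cops.  No edge of $D - Z$ enters
$B^-_j(S)$ from outside.  So each strong component of $D-Z$ either
lies in $B^-_j(S)$, and has at most $2k\sqrt{n} \leq pn$ vertices, or
avoids $B^-_{j+1}(S)$, and has at most $m - b$ vertices.  Either way
its cop number is at most $p(m-b) + pn$, and \eqref{eq:strong} gives
the claim.

\emph{Case 3: neither of these holds.}\, For each $v$ separately,
start with $S_0 = B^+_r(v)$, which has size at most
$(\log n)^r \leq \sqrt{n}$.  In stage $i$, erase all marks, and apply
the marking rule of Section \ref{sec:fast} to each $x \in S_i$ in
turn, using the ball $B^-_r(\{x\})$.  Let $S_{i+1}$ consist of those
$x \in S_i$ which get no reserve.  All of $B^-_r(S_{i+1})$ is then
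marked, so
\begin{displaymath}
  2k|S_{i+1}| \leq |B^-_r(S_{i+1})| \leq k|S_i|.
\end{displaymath}
Thus after $\lceil \log n \rceil$ stages, each vertex of $S_0$ has
exactly one reserve.  Apply Lemma \ref{lem:hit} to the at most $m^2$
reserves from all runs, and put $\lceil \log n \rceil$ cops on each
chosen vertex, one for each stage.  This takes $O(n/\log n) \leq pn$
cops.  Reserves from the same stage of the same run are disjoint.  So
if the robber starts at $v$, every vertex of $B^+_r(v)$ has its own
cop, who arrives within $r$ moves.  The robber is still in $B^+_r(v)$
at that time, and is caught.  \hfill $\Box$

\section{Concluding remarks}

Every choice in the proof of Theorem \ref{thm:fast} is greedy, so the
strategy can be computed deterministically in polynomial time.  The
cops need to see the robber only twice: once to learn his component,
and once more when they have taken up their positions in it.

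Alon and Mehrabian \cite{AM} improved the finite-speed lower bound of
\cite{FKL}, showing that $c_R(G)$ can be as large as
$\Omega(n^{R/(R+1)})$, so a wide gap remains.  Lemma
\ref{lem:diameter} can take the place of guarding shortest paths at
any speed.  We expect that, together with the method of Erde
\cite{Erde}, it leads to a power saving for every fixed $R$, but we do
not prove this here.

\end{document}
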